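\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large Restrictions of logarithmic Frobenius structures\\[1mm] and a fixed subspace}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Feigin and Veselov that the logarithmic Frobenius structure of a $\vee$-system restricts to every intersection of its hyperplanes. At a generic point $x$ of such an intersection $L$, multiplication by the vector $x$ is no longer the identity, and its fixed subspace is exactly $L$. The multiplications by the other vectors of $L$ commute with it and therefore preserve $L$. This replaces the residue calculation in the known proofs. The complex version of the theorem and Dubrovin's duality on the strata of Coxeter discriminants follow by continuity.
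\end{abstract}

\section{Introduction}

A finite Coxeter group gives rise to two solutions of the WDVV equation. One is polynomial and makes the space of orbits a Frobenius manifold \cite{D1}. The other is the function
\begin{equation}\label{F}
F(x)=\sum_{\a\in A}\a(x)^2\log\a(x)^2,
\end{equation}
where $A$ is the set of positive roots \cite{MG,V}. Dubrovin \cite{D2} showed that the two are almost dual to each other. The function (\ref{F}) solves the WDVV equation for many other collections of covectors $A$. These are Veselov's $\vee$-systems \cite{V}; see \cite{BPV} for the present state of their classification.

Feigin and Veselov \cite{FV1} proved that the corresponding multiplication of tangent vectors can be restricted to any intersection $L$ of the hyperplanes $\a(x)=0$, so that the class of $\vee$-systems is closed under restriction. The main point is that the product of two vectors tangent to $L$ is again tangent to $L$. To prove it they write the associativity condition as a double sum over pairs of covectors, take its residue along a hyperplane and specialise the resulting identity. The same scheme was later used for complex \cite{FV2}, trigonometric \cite{AF1} and oriented \cite{AF2} $\vee$-systems.

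In this paper we show that no such calculation is needed. Away from the hyperplanes, the unit of the multiplication at a point $x$ is the vector $x$ itself. At a generic point $x$ of $L$, multiplication by a vector of $L$ still makes sense on the whole space, but now $x*w=w$ holds {\it if and only if} $w\in L$. For $u,v\in L$ we then have
$$
x*(u*v)=u*(x*v)=u*v,
$$
and hence $u*v\in L$. This treats all codimensions at once, and it uses associativity without ever expanding it.

Section 2 contains the definitions and section 3 the proof, which relies on no outside results. In section 4 we deduce the duality theorem of \cite{FV1} for the Coxeter discriminants.

\section{WDVV equation and $\vee$-systems}

Let $V$ be a real vector space and let $A$ be a finite collection of non-zero covectors spanning $V^*$. Collinear covectors are allowed. We write $\Pi_\a$ for the hyperplane $\a(x)=0$ and $\Sigma_A$ for the complement to the union of these hyperplanes. The {\it canonical form}
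$$
G(u,v)=\sum_{\a\in A}\a(u)\a(v)
$$
is positive definite. Define $\a^\vee\in V$ by $G(\a^\vee,\cdot\,)=\a$, and let $t_\a$ be the operator $w\mapsto\a(w)\a^\vee$. The definition of $G$ then reads
\begin{equation}\label{id}
\sum_{\a\in A}t_\a=\Id.
\end{equation}

At a point $x\in\Sigma_A$ consider the commutative product
\begin{equation}\label{prod}
u*v=\sum_{\a\in A}\frac{\a(u)\a(v)}{\a(x)}\,\a^\vee,\qquad u,v\in V.
\end{equation}
By (\ref{id}) its unit is $x$. Since $(s^2\log s^2)'''=4/s$, the product is determined by the function (\ref{F}) through the relation
\begin{equation}\label{third}
G(u*v,w)=\tfrac14\,\p_u\p_v\p_wF(x).
\end{equation}

Choose a basis $e_i$ of $V$ and let $F_i$ be the matrix with the entries $\p_i\p_p\p_qF$. By (\ref{third}) the matrix of multiplication by $e_i$ is $\frac14G^{-1}F_i$. Thus the {\it WDVV equation}
$$
F_iG^{-1}F_j=F_jG^{-1}F_i\quad\mbox{for all } i,j
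$$
says that {\it the operators of multiplication commute} or, equivalently, that (\ref{prod}) is associative. In that case one also has $F_iF_k^{-1}F_j=F_jF_k^{-1}F_i$ wherever $F_k$ is invertible.

As in \cite{FV1}, we call $A$ a {\it $\vee$-system} if this equation holds on $\Sigma_A$. The form $G$ and the product (\ref{prod}) are then called the {\it logarithmic Frobenius structure} with the prepotential $F$. Veselov's equivalent definition in terms of two-dimensional planes is not needed below. For readers who start from it, the equivalence is proved in the Appendix.

\section{Restriction to the intersection subspaces}

Let $B=A\cap U$ for a subspace $U\subset V^*$, and put
$$
L=\bigcap_{\b\in B}\Pi_\b,\qquad C=A\setminus B,\qquad
\Omega=V\setminus\bigcup_{\g\in C}\Pi_\g,\qquad L^\circ=L\cap\Omega.
$$
A covector vanishing on $L$ lies in the span of $B$, and hence in $U$. So no $\g\in C$ vanishes on $L$, and $L^\circ$ is open and dense in $L$.

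\begin{theorem}[Feigin--Veselov \cite{FV1}]\label{main}
Let $A$ be a $\vee$-system. For $x\in L^\circ$ and $u,v\in L$ put
\begin{equation}\label{res}
u*v=\sum_{\g\in C}\frac{\g(u)\g(v)}{\g(x)}\,\g^\vee .
\end{equation}
\begin{enumerate}
\item[\rm(i)] The vector (\ref{res}) belongs to $L$.
\item[\rm(ii)] The form $G|_L$ and the product (\ref{res}) make up a logarithmic Frobenius structure on $L^\circ$. Its prepotential is
$$
F_B(x)=\sum_{\g\in C}\g(x)^2\log\g(x)^2,\qquad x\in L^\circ,
$$
and this function satisfies the WDVV equation.
\item[\rm(iii)] The product (\ref{res}) is the limit of (\ref{prod}). More precisely, let $\tilde u,\tilde v$ be any smooth vector fields near $x$, tangent to the hyperplanes $\Pi_\b$, $\b\in B$, with the values $u,v$ at $x$. Then $\tilde u(y)*\tilde v(y)\to u*v$ as $y\to x$ in $\Sigma_A$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
The restrictions $\g|_L$, $\g\in C$, form a $\vee$-system on $L$.
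\end{cor}

The restricted system may contain collinear covectors $\lambda_1\g,\dots,\lambda_k\g$. Merging them into $(\lambda_1^2+\dots+\lambda_k^2)^{1/2}\g$ affects neither the form nor the product.

For the proof, introduce the operators on $V$
$$
M_u(x)=\sum_{\g\in C}\frac{\g(u)}{\g(x)}\,t_\g,\qquad u\in L,\quad x\in\Omega.
$$

\begin{lemma}\label{key}
For $x\in L^\circ$ the operators $M_u(x)$, $u\in L$, commute and preserve $L$.
\end{lemma}

\noindent{\bf Proof.} Since $\b(u)=0$ for all $\b\in B$, at the points of $\Sigma_A$ the operator $M_u$ is multiplication by $u$. So these operators commute on $\Sigma_A$ and, by continuity, on all of $\Omega$.

If $x\in L^\circ$, we may take $u=x$. By (\ref{id})
\begin{equation}\label{unit}
M_x(x)=\sum_{\g\in C}t_\g=\Id-\sum_{\b\in B}t_\b .
\end{equation}
This operator fixes every vector of $L$. It fixes no other vector, because
$$
G\bigl(w-M_x(x)w,\,w\bigr)=\sum_{\b\in B}\b(w)^2 .
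$$
Thus $L$ is the fixed subspace of $M_x(x)$, and every operator commuting with $M_x(x)$ preserves it. The lemma is proved.

\medskip

\noindent{\bf Proof of the theorem and the corollary.} The vector (\ref{res}) is $M_u(x)v$, so the lemma gives (i).

The covectors $\g|_L$ have the canonical form $G|_L$ and the prepotential $F_B$. For $w\in L$ formula (\ref{res}) gives $G(u*v,w)=\frac14\p_u\p_v\p_wF_B(x)$. As $u*v\in L$, comparison with (\ref{third}) shows that (\ref{res}) is the product associated with these covectors. Its operators of multiplication are $M_u(x)|_L$, which commute by the lemma. This gives (ii) and the corollary.

Finally, for $\b\in B$ the smooth function $\b(\tilde u(y))$ vanishes on $\Pi_\b$. Hence $\b(\tilde u(y))/\b(y)$ is bounded near $x$, while $\b(\tilde v(y))\to\b(v)=0$. The terms of (\ref{prod}) indexed by $B$ therefore tend to zero, and the others tend to (\ref{res}). This gives (iii) and completes the proof.

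\medskip

{\bf Remark 1.} Part (iii) is Lemma 1 of \cite{FV1}, and the estimate above is essentially the one given there. It is not used for (i) and (ii). The hypothesis that the fields are tangent to each $\Pi_\b$ is the one used in the proof of that lemma. For fields tangent only to $L$, the same estimate gives the limit (\ref{res}) along every ray $y=x+sw$ with $\b(w)\ne0$ for all $\b\in B$. The unrestricted limit may then fail to exist: for $A=\{x_1,x_2,x_3\}$, $B=\{x_1,x_2\}$ and $\tilde u=\tilde v=x_2\p_1$ the product is $(x_2^2/x_1)\p_1$.

\medskip

{\bf Remark 2.} The argument also proves the complex version of the theorem \cite[Theorem 4]{FV2}, in which $G$ and $G|_L$ are assumed to be non-degenerate. Take the covectors of $A$ to be non-collinear. Positivity was needed only to find the fixed subspace of (\ref{unit}), and for a single covector $\b$ the fixed subspace of $\Id-t_\b$ is $\Pi_\b$ over $\mathbb C$ as well. So the lemma holds for each subsystem $\{\b\}$, $\b\in B$. For $u,v\in L$ it gives $\b(M_u(x)v)=0$ at the generic points $x$ of $\Pi_\b$, and by continuity on $L^\circ$. This is (i), and the rest of the proof is unchanged.

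\medskip

Let us indicate what is borrowed. The operator $\sum_{\b\in B}t_\b$ is well known. It is the main tool in the theorem on subsystems in \cite{FV2}. Its Hermitian analogue appears in the work of Couwenberg, Heckman and Looijenga \cite{CHL}, who obtained a related restriction result for Dunkl connections from the commutation relations attached to the intersections of the hyperplanes. The passage to $L$ by continuity comes from \cite{FV1}, and the invariance of a fixed subspace is the elementary fact behind the Peirce decomposition of an algebra. The step that appears to be new is the use of (\ref{unit}). It exhibits the operator cutting out $L$ as a member of the commuting family itself, so that no further commutation relation has to be proved.

\section{Dubrovin's duality on the discriminant strata}

Let $W$ be an irreducible finite Coxeter group acting in $V$, and let $A$ be the set of its positive roots, all of the same length. Basic invariants $y_1,\dots,y_n$ of degrees $d_1,\dots,d_n$ define the projection $\pi$ of $V$ to the space of orbits. This space is a Frobenius manifold, whose product $u\cdot v$ has structure constants polynomial in $y$ \cite{D1}. We normalise its Euler field as $E=\sum d_iy_i\,\p/\p y_i$, so that $E=d\pi_x(x)$.

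Dubrovin's theorem \cite[Theorem 5.2]{D2} states that, off the discriminant, the dual product $E^{-1}\cdot u\cdot v$ has the prepotential (\ref{F}), up to a constant factor. In other words, $A$ is a $\vee$-system and
\begin{equation}\label{dub}
E\cdot d\pi_x(u*v)=d\pi_x(u)\cdot d\pi_x(v),\qquad x\in\Sigma_A,\quad u,v\in V.
\end{equation}
The factor is fixed by comparing the units $E$ and $x$ of the two products.

Now let $S=\pi(L)$ be a stratum of the discriminant. For $x\in L^\circ$ the map $d\pi_x$ identifies $L$ with the tangent space to $S$. The restrictions of the Frobenius structure to such strata were introduced by Strachan \cite{S}; for a proof that their tangent spaces are subalgebras see \cite{AFS}.

\begin{theorem}[Feigin--Veselov \cite{FV1}]
For $x\in L^\circ$ and $u,v\in L$, the Frobenius product on $S$ and the product with the prepotential $F_B$ satisfy
$$
E\cdot(u*v)=u\cdot v .
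$$
Consequently $u*v=E^{-1}\cdot u\cdot v$ wherever multiplication by $E$ is invertible on the tangent space to $S$.
\end{theorem}

\noindent{\bf Proof.} For $u,v\in L$ the left side of (\ref{dub}) is $E\cdot d\pi_x(M_u(x)v)$. Both sides are then continuous on $\Omega$, so the equality holds on $L^\circ$. There, by Theorem \ref{main}, the vector $M_u(x)v$ lies in $L$ and is the product with the prepotential $F_B$. The theorem is proved.

\medskip

Antoniou, Feigin and Strachan \cite{AFS} computed the determinant of multiplication by $E$ on the stratum. It is a product of powers of the forms $\g|_L$, so the invertibility holds on all of $L^\circ$.

\section{Concluding remarks}

The restriction theorem rests on two properties of the product (\ref{prod}). Multiplication by a vector of $L$ has no poles along the hyperplanes containing $L$, and the unit vector field, which is tangent to $L$, ceases to be a unit precisely in the directions transversal to $L$. The second property depends on the explicit form of the unit in the rational case. It would be interesting to know whether the trigonometric restriction theorem of \cite{AF1} has an equally direct proof.

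\section*{Appendix: the $\vee$-conditions}

For a two-dimensional subspace $P\subset V^*$ put $T_P=\sum_{\b\in A\cap P}t_\b$. The following result is due to Veselov. It is not used above, and we include a proof only to make Corollary \ref{cor} self-contained under either definition of a $\vee$-system. The reduction to planes is the standard one for logarithmic connections; see \cite{CHL,FV3}.

\begin{prop}[Veselov \cite{V}]
The collection $A$ is a $\vee$-system if and only if $T_P\,\a^\vee\in\R\,\a^\vee$ for all $P$ and all $\a\in A\cap P$.
\end{prop}

\noindent{\bf Proof.} After merging, we may assume that the covectors are non-collinear. Only the planes spanned by covectors of $A$ give non-trivial conditions. As $T_P$ is self-adjoint with respect to $G$, the condition for $(P,\a)$ means that $T_P$ preserves $\Pi_\a$, and it implies $[T_P,t_\a]=0$.

Suppose that the conditions hold. Fix $x\in\Sigma_A$ and $u,v\in V$, and put
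$$
M^P_u=\sum_{\a\in A\cap P}\frac{\a(u)}{\a(x)}\,t_\a .
$$
Two distinct covectors lie in exactly one plane, so the commutator of the multiplications by $u$ and $v$ is $\sum_P[M^P_u,M^P_v]$. Viewed as linear functions on $P$, the vectors $x,u,v$ are dependent and $x\neq0$. Interchanging $u$ and $v$ if necessary, we have $\a(v)=p\,\a(x)+q\,\a(u)$ for all $\a\in P$, with some constants $p,q$. Then $M^P_v=p\,T_P+q\,M^P_u$ commutes with $M^P_u$. Hence $A$ is a $\vee$-system.

Conversely, let $A$ be a $\vee$-system and $\a\in A\cap P$. Choose $z\in V$ such that the covectors of $A$ vanishing at $z$ are exactly those in $P$. By Lemma \ref{key} with $B=\{\a\}$, the operator
$$
M_z(y)=\sum_{\g\in A\setminus P}\frac{\g(z)}{\g(y)}\,t_\g
$$
preserves $\Pi_\a$ for generic $y\in\Pi_\a$. Letting $y\to z$, we see that $\Id-T_P$ preserves $\Pi_\a$. The proposition is proved.

\begin{thebibliography}{99}

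\bibitem{AF1} M. Alkadhem, M. Feigin, {\it Trigonometric $\vee$-systems and solutions of WDVV equations}, J. Phys. A {\bf 54} (2021), 024002.

\bibitem{AF2} M. Alkadhem, M. Feigin, {\it Oriented $\vee$-systems}, arXiv:2611.08326.

\bibitem{AFS} G. Antoniou, M.V. Feigin, I.A.B. Strachan, {\it The Saito determinant for Coxeter discriminant strata}, arXiv:2008.10133.

\bibitem{BPV} M. de Borbon, D. Panov, A.P. Veselov, {\it Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, {\it Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES {\bf 101} (2005), 69--161.

\bibitem{D1} B. Dubrovin, {\it Geometry of 2D topological field theories}, Lecture Notes in Math. {\bf 1620}, Springer, 1996, 120--348.

\bibitem{D2} B. Dubrovin, {\it On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2 {\bf 212} (2004), 75--132; arXiv:math/0307374.

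\bibitem{FV1} M.V. Feigin, A.P. Veselov, {\it Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. {\bf 212} (2007), 143--162; arXiv:math-ph/0512095.

\bibitem{FV2} M.V. Feigin, A.P. Veselov, {\it On the geometry of $\vee$-systems}, Amer. Math. Soc. Transl. Ser. 2 {\bf 224} (2008), 111--123; arXiv:0710.5729.

\bibitem{FV3} M.V. Feigin, A.P. Veselov, {\it $\vee$-systems, holonomy Lie algebras and logarithmic vector fields}, arXiv:1409.2424.

\bibitem{MG} R. Martini, P.K.H. Gragert, {\it Solutions of WDVV equations in Seiberg--Witten theory from root systems}, J. Nonlinear Math. Phys. {\bf 6} (1999), 1--4.

\bibitem{S} I.A.B. Strachan, {\it Frobenius manifolds: natural submanifolds and induced bi-Hamiltonian structures}, Differential Geom. Appl. {\bf 20} (2004), 67--99.

\bibitem{V} A.P. Veselov, {\it Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A {\bf 261} (1999), 297--302.

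\end{thebibliography}

\end{document}
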